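\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\wG}{\widehat{G}}

\begin{document}

\title{Partial Difference Sets with Denniston Parameters in Non-elementary Abelian $p$-Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Partial difference sets (PDS) with the Denniston parameters $(p^{3m},\,n(p^m-1),\,p^m-p^r+n(p^r-2),\,n(p^r-1))$, where $n=p^{m+r}-p^m+p^r$, exist in elementary abelian groups for all primes $p$ and all $1\le r<m$. Davis and Xiang \cite{DX} also found them in $\Z_4^m\times\Z_2^m$ for all $m\ge2$ and $r\in\{1,m-1\}$. Bao, Xiang and Zhao \cite{BXZ} asked whether non-elementary abelian examples exist when $p$ is odd. In this paper, we show that an abelian group containing a PDS with Denniston parameters has more than $\max\{r,m-r\}$ cyclic factors of largest order. Its exponent is therefore at most $p^5$, whatever the values of $p$, $m$ and $r$. We then answer the question in the negative for $m=2$ and every odd prime $p$. More generally, if $m=2r$ and $p^r>2$, we show that no non-elementary example is invariant under the units of a Galois ring with residue field $\F_{p^r}$. Without this invariance, the question remains open for $m\ge3$.
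\end{abstract}

\section{Introduction}

Let $G$ be an additively written abelian group of order $v$. A $k$-subset $D$ of $G$ is a $(v,k,\lambda,\mu)$-{\em partial difference set} (PDS) if the number of pairs $(a,b)\in D\times D$ with $a-b=g$ is $\lambda$ for every nonzero $g\in D$ and $\mu$ for every nonzero $g\notin D$. All PDS in this paper are {\em regular}, that is, $0\notin D$ and $-D=D$. They are the connection sets of strongly regular Cayley graphs. We refer to \cite{CK,Ma} for surveys.

Let $q$ be a power of a prime $p$ and let $1\le r<m$. Throughout, we write
$$Q=q^m,\qquad t=q^r,\qquad n=(t-1)Q+t.$$
We say that a PDS has {\em Denniston parameters of type} $(q,m,r)$ if
$$(v,k,\lambda,\mu)=\bigl(Q^3,\ n(Q-1),\ Q-t+n(t-2),\ n(t-1)\bigr).$$
If $q=p^h$, the types $(q,m,r)$ and $(p,hm,hr)$ give the same parameters.

These parameters come from maximal arcs. A {\em maximal arc} of degree $t$ in ${\rm PG}(2,Q)$ is a set of $n$ points meeting every line in $0$ or $t$ points, and the nonzero vectors representing its points form a PDS with the parameters above. Denniston \cite{Den} constructed such arcs for all even $Q$ and all $t$. For odd $Q$ there are none, by a theorem of Ball, Blokhuis and Mazzocca \cite{BBM}.

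The PDS nevertheless exist in odd characteristic. Davis, Huczynska, Johnson and Polhill \cite{DHJP} and De Winter \cite{DW} treated the extreme values of $r$. Bao, Xiang and Zhao \cite{BXZ} gave an $\F_q^*$-invariant PDS in $\F_q^{3m}$ of every type $(q,m,r)$. Two-weight codes with the corresponding parameters had appeared earlier in work of Bierbrauer and Edel \cite{BE}, and Li et al.\ \cite{LDHJP} have since placed these PDS in a larger family. All of these constructions use elementary abelian groups.

Much less is known about other groups. Nonabelian examples were found by Brady \cite{Br} and by Swartz et al.\ \cite{SDPS}. Using Galois rings, Davis and Xiang \cite{DX} constructed PDS of types $(2,m,1)$ and $(2,m,m-1)$ in $\Z_4^m\times\Z_2^m$ for every $m\ge2$. This led the authors of \cite{BXZ} to ask whether a non-elementary abelian $p$-group can contain a PDS with Denniston parameters when $p$ is odd.

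In this paper, we give a partial answer. We first prove a restriction on the group that holds for all types (Theorem~\ref{exponent}). It is attained by the groups of Davis and Xiang, and it bounds the exponent by $p^5$. We then show that the answer is negative for $m=2$: for odd $p$, the only abelian group containing a PDS of type $(p,2,1)$ is $\Z_p^6$. The same proof applies to type $(q,2,1)$ for every $q>2$, provided that the PDS has the Galois ring analogue of $\F_q^*$-invariance (Theorem~\ref{main}). We do not settle the question in general.

Our starting points, Delsarte duality and the multiplier theorem, are standard \cite{Ma}. The use of multipliers to bound an exponent is also familiar, for instance from skew Hadamard difference sets \cite{CXS}. What separates $q=2$ from $q>2$ is a congruence modulo $q$ between the intersection numbers of the PDS and those of its dual.

\section{Characters and Galois rings}

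Let $\wG$ be the character group of $G$. We write it additively, so that $0$ is the principal character. For $A\subseteq G$ and $\chi\in\wG$, put $\chi(A)=\sum_{a\in A}\chi(a)$. For a subgroup $H$ of $G$, let $H^\perp$ be the group of characters that are principal on $H$. Then $|H||H^\perp|=|G|$ and $(H_1+H_2)^\perp=H_1^\perp\cap H_2^\perp$. We write $H[p^i]=\{g\in H\mid p^ig=0\}$. The indicator function of a set $A$ is $1_A$, and $\delta=1_{\{0\}}$.

We use the following standard description of character values.

\begin{theorem}[\cite{Ma}]\label{spectrum}
If $D$ is a regular $(v,k,\lambda,\mu)$-PDS in an abelian group and $\chi$ is a nonprincipal character, then $\chi(D)$ is a root of $x^2-(\lambda-\mu)x-(k-\mu)$.
\end{theorem}

From now on, $D\subseteq G$ is a PDS with Denniston parameters of type $(q,m,r)$. The two roots are then $Q-t$ and $-n=Q-t-tQ$. We also have
\begin{equation}\label{basic}
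k=Q-t+(t-1)Q^2,\qquad \mu-\lambda=(t-2)Q+2t>0.
\end{equation}
Define the {\em dual} of $D$ by $D^*=\{\chi\in\wG\mid\chi(D)=-n\}$. For every $\chi\in\wG$,
\begin{equation}\label{values}
\chi(D)=Q-t-tQ\,1_{D^*}(\chi)+(t-1)Q^2\,\delta(\chi).
\end{equation}
The next lemma is a special case of Delsarte duality.

\begin{lemma}\label{dual}
The set $D^*$ is a PDS of type $(q,m,m-r)$ in $\wG$, and its dual is $D$.
\end{lemma}

\begin{proof}
Clearly $0\notin D^*$ and $-D^*=D^*$. Put $d=Q/t$. Fourier inversion applied to (\ref{values}) gives
$$\sum_{\chi\in D^*}\chi(g)=Q-d-dQ\,1_D(g)+(d-1)Q^2\,\delta(g)\qquad(g\in G).$$
This is (\ref{values}) with $t$ replaced by $d$ and with $D$ and $D^*$ interchanged. These character values give the required numbers of differences, again by Fourier inversion.
\end{proof}

\begin{lemma}\label{subgroup}
For every subgroup $H$ of $G$,
\begin{equation}\label{identity}
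|D\cap H|+\frac{t|H|}{Q^2}\,|D^*\cap H^\perp|=Q-t+\frac{(t-1)|H|}{Q}.
\end{equation}
In particular, if $|H|\ge Q^2$, then $t$ divides $|D\cap H|$.
\end{lemma}

\begin{proof}
The average of $\chi(D)$ over $\chi\in H^\perp$ is $|D\cap H|$. Now use (\ref{values}) and $|H^\perp|=Q^3/|H|$.
\end{proof}

Let $q=p^h$ and let $p^s$ be the exponent of $G$. The {\em Galois ring} $R={\rm GR}(p^s,h)$ is a finite local ring of characteristic $p^s$ with maximal ideal $pR$ and $R/pR=\F_q$. Its ideals are the $p^jR$, and every finite $R$-module is a direct sum of modules $R/p^jR$. As an additive group, $R/p^jR\cong\Z_{p^j}^h$ for $j\le s$. We write $R^*$ for the group of units.

\begin{definition}
We call $D$ {\em $q$-invariant} if $G$ carries an $R$-module structure such that $aD=D$ for all $a\in R^*$.
\end{definition}

For $s=1$, this is the $\F_q^*$-invariance of the PDS in \cite{BXZ}. For $q=p$, it is no restriction, by the multiplier theorem.

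\begin{lemma}[\cite{Ma}]\label{multiplier}
The set $D$ is always $p$-invariant.
\end{lemma}

\begin{proof}
Here the ring is $\Z/p^s\Z$. Let $a$ be an integer prime to $p$. For every $\chi$, the number $\chi(aD)$ is a Galois conjugate of the integer $\chi(D)$, and so equals it. Hence $aD=D$.
\end{proof}

Suppose that $D$ is $q$-invariant. The rule $(a\chi)(g)=\chi(ag)$ makes $\wG$ an $R$-module. It is isomorphic to $G$, because the additive group of a finite $R$-module determines its cyclic summands. If $H$ is a submodule, then so is $H^\perp$. Moreover, $D^*$ is $q$-invariant. Thus every result below applies to $D^*$ as well, with $r$ replaced by $m-r$.

\begin{lemma}\label{orbits}
Suppose that $D$ is $q$-invariant. If $g\in D$ has order $p^j$, then $D$ contains all $q^{j-1}(q-1)$ generators of $Rg$. Consequently, for every submodule $H$ of $G$,
$$|D\cap H|\equiv|D\cap H[p]|\pmod q.$$
\end{lemma}

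\begin{proof}
The generators of $Rg\cong R/p^jR$ form the orbit of $g$ under $R^*$. The size of this orbit is divisible by $q$ if $j\ge2$.
\end{proof}

\section{Partial difference sets in non-elementary abelian groups}

In this section, until Corollary~\ref{final}, we assume that $D$ is $q$-invariant and that $G$ has exponent $p^s$ with $s\ge2$. Let $c$ be the number of summands isomorphic to $R$ in a decomposition of $G$ into cyclic $R$-modules. Set
$$P=p^{s-1}G,\qquad K=G[p^{s-1}].$$
Then $P\subseteq K$, and multiplication by $p^{s-1}$ gives $G/K\cong P\cong\F_q^c$. The corresponding submodules of $\wG$ are
$$P^*=p^{s-1}\wG=K^\perp,\qquad K^*=\wG[p^{s-1}]=P^\perp.$$
Since $1+p^{s-1}R\subseteq R^*$, each $g\in D\setminus K$ satisfies
\begin{equation}\label{line}
g+Rp^{s-1}g\subseteq D.
\end{equation}
The set on the left is a line of the affine space $g+P$ over $\F_q$, and its direction depends only on the coset $g+K$.

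\begin{theorem}\label{exponent}
We have $c\ge\max\{r,m-r\}+1$. In particular, $s\le5$.
\end{theorem}

\begin{proof}
Since $|K|=Q^3/q^c$, Lemma~\ref{subgroup} gives $|D\cap K|\le Q-t+(t-1)Q^2/q^c$. By (\ref{basic}),
\begin{equation}\label{outside}
|D\setminus K|\ge(t-1)Q^2\,\frac{q^c-1}{q^c}.
\end{equation}
We count the pairs $(a,b)\in D\times D$ with $a-b\in P\setminus\{0\}$. By (\ref{line}), there are at least $(q-1)|D\setminus K|$ of them. Since $\lambda<\mu$, there are at most $(q^c-1)\mu=(q^c-1)n(t-1)$. Combining these bounds with (\ref{outside}), we obtain
$$\frac{(q-1)Q^2}{q^c}\le n<tQ.$$
Hence $q^c>Q/t$, that is, $c>m-r$. The same argument applied to $D^*$ gives $c>r$. Finally, $sc\le3m$ and $c>m/2$, so $s<6$.
\end{proof}

For $r=1$, the theorem says that $c\ge m$. The next lemma describes the case of equality in exponent $p^2$.

\begin{lemma}\label{tight}
Suppose that $r=1$, $s=2$ and $c=m$. Then $D\cap P=\emptyset$, and every coset of $P$ contains $0$ or $q$ elements of $D$.
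\end{lemma}

\begin{proof}
We have $G=F\oplus\F_q^m$ with $F\cong R^m$, and $F[p]=P$. For a coset $C$ of $P$, put $M(C)=|D\cap C|$. We first show that $q$ divides every $M(C)$.

If $C\not\subseteq K$, this follows from (\ref{line}). Since $|F|=Q^2$, Lemmas~\ref{subgroup} and~\ref{orbits} give
$$M(P)\equiv|D\cap F|\equiv0\pmod q.$$
Now let $y\in K\setminus P$. The submodule $H=F\oplus Ry$ has $H[p]=P\oplus Ry$. The same two lemmas show that $q$ divides
$$|D\cap(P\oplus Ry)|=M(P)+(q-1)M(y+P).$$
Hence $q$ divides $M(y+P)$.

We have $\sum_CM(C)=k$. Counting the differences that lie in $P\setminus\{0\}$ gives
$$\sum_CM(C)\bigl(M(C)-1\bigr)=(Q-1)\mu-(\mu-\lambda)M(P).$$
Since $t=q$, we have $(Q-1)\mu=(q-1)k$. Therefore
$$\sum_CM(C)\bigl(M(C)-q\bigr)=-(\mu-\lambda)M(P).$$
Every term on the left is nonnegative, while the right side is at most $0$ by (\ref{basic}). So $M(P)=0$ and every term on the left vanishes.
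\end{proof}

We can now prove the main theorem.

\begin{theorem}\label{main}
Let $q>2$ be a prime power. No non-elementary abelian group contains a $q$-invariant PDS with the Denniston parameters
$$\bigl(q^6,\ n(q^2-1),\ q^2-q+n(q-2),\ n(q-1)\bigr),\qquad n=q^3-q^2+q.$$
\end{theorem}

\begin{proof}
Suppose that $D$ is such a PDS. Both $D$ and $D^*$ have type $(q,2,1)$. For a submodule $H$ of order $q^3$, equation (\ref{identity}) becomes
\begin{equation}\label{middle}
|D\cap H|+|D^*\cap H^\perp|=2q(q-1).
\end{equation}
By Lemma~\ref{orbits}, it follows that
\begin{equation}\label{congruence}
|D\cap H[p]|+|D^*\cap H^\perp[p]|\equiv0\pmod q.
\end{equation}
Theorem~\ref{exponent} gives $c\ge2$. Since $sc\le6$, there are three cases.

\medskip\noindent{\bf Case (i)} $s=3$ and $G\cong R^2$.

By (\ref{outside}), some $g\in D$ has order $p^3$. The submodule $H=Rg$ has order $q^3$, and $|D\cap H|\ge q^2(q-1)$ by Lemma~\ref{orbits}. Since $q>2$, this contradicts (\ref{middle}).

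\medskip\noindent{\bf Case (ii)} $s=2$ and $G\cong R^3$.

Here $P=K=G[p]$ and $P^*=K^*=P^\perp$ are three-dimensional spaces over $\F_q$. The sets $D\cap P$ and $D^*\cap P^*$ define point sets $B$ and $B^*$ in the two associated projective planes. Taking $H=P$ in (\ref{middle}), we get
\begin{equation}\label{sizes}
|B|+|B^*|=2q.
\end{equation}

Every point of the first plane has the form $Rpx$ with $x\in G\setminus P$. The map $Rpx\mapsto\ell_x=(Rx+P)^\perp$ is a well-defined bijection from these points to the lines of the second plane. Let $\ell$ be a line through $Rpx$, viewed as a two-dimensional subspace of $P$. The submodule $H=Rx+\ell$ has order $q^3$, and
$$H[p]=\ell,\qquad H^\perp[p]=(H+P)^\perp=\ell_x.$$
So (\ref{congruence}) gives $|B\cap\ell|+|B^*\cap\ell_x|\equiv0\pmod q$.

Any two lines of the first plane have a common point. It follows that there is an integer $e$ such that every line of the first plane meets $B$ in $e$ points modulo $q$, and every line of the second plane meets $B^*$ in $-e$ points modulo $q$.

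Suppose that $e\not\equiv0\pmod q$. Then each of $B$ and $B^*$ meets every line of its plane, and so has at least $q+1$ points. This contradicts (\ref{sizes}).

Suppose that $e\equiv0\pmod q$. One of the two sets is nonempty, and every line through one of its points contains at least $q-1$ further points of that set. It therefore has at least $1+(q+1)(q-1)=q^2>2q$ points. This again contradicts (\ref{sizes}).

\medskip\noindent{\bf Case (iii)} $s=2$ and $G\cong R^2\oplus\F_q^2$.

Here $|P|=q^2$, and $K=G[p]$ has order $q^4$. By Lemma~\ref{tight}, both $D\cap P$ and $D^*\cap P^*$ are empty. Taking $H=K$ in (\ref{identity}), we get $|D\cap K|=q(q^2-1)$. There are $q^2-1$ nonzero cosets of $P$ in $K$, so Lemma~\ref{tight} implies that
$$S_y=D\cap(y+P)$$
has exactly $q$ elements for each $y\in K\setminus P$.

Call a submodule {\em mixed} if it has the form $H=Rx\oplus Ry$ with $x\in G\setminus K$ and $y\in K\setminus P$. Equivalently,
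$$|H|=q^3,\qquad|H\cap K|=q^2,\qquad|H\cap P|=q.$$
If $H$ is mixed, then $|H+P|=q^4$ and $|H+K|=q^5$. Hence $|H^\perp\cap K^*|=q^2$ and $|H^\perp\cap P^*|=q$, so $H^\perp$ is a mixed submodule of $\wG$. Since $H[p]=Rpx\oplus Ry$ and $D\cap P=\emptyset$, we have
\begin{equation}\label{mixed}
|D\cap H[p]|=(q-1)\,|S_y\cap(y+Rpx)|.
\end{equation}

Fix $x$ and $y$. For $z\in P$, consider the mixed submodule $H_z=Rx\oplus R(y+z)$. The submodule
$$H_z^\perp[p]=(H_z+P)^\perp=(Rx+Ry+P)^\perp$$
does not depend on $z$. By (\ref{congruence}) and (\ref{mixed}), the $q$ lines with direction $Rpx$ in the affine plane $y+P$ all meet $S_y$ in the same number of points modulo $q$. Since $|S_y|=q$, exactly one of the following holds.
\begin{itemize}
\item[(a)] Each of these lines meets $S_y$ in one point.
\item[(b)] The set $S_y$ is one of these lines.
\end{itemize}
By (\ref{mixed}), every mixed $H$ therefore satisfies $|D\cap H[p]|\equiv0$ or $-1\pmod q$. The same argument applies to $D^*$ and the mixed submodule $H^\perp$, and gives
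\begin{equation}\label{residues}
|D^*\cap H^\perp[p]|\equiv0\ \text{or}\ -1\pmod q.
\end{equation}

For a fixed $y$, alternative (b) holds for at most one of the $q+1$ directions. Choose $x$ so that (a) holds, and put $H=Rx\oplus Ry$. Then $|D\cap H[p]|=q-1$, and (\ref{congruence}) gives
$$|D^*\cap H^\perp[p]|\equiv1\pmod q.$$
Since $q>2$, this contradicts (\ref{residues}).
\end{proof}

\begin{remark}
The PDS of Davis and Xiang \cite{DX} in $\Z_4^2\times\Z_2^2$ shows that Theorem~\ref{main} fails for $q=2$. It belongs to Case (iii), where the residues $1$ and $-1$ coincide when $q=2$. Their PDS in $\Z_4^m\times\Z_2^m$ attain the bound on $c$ in Theorem~\ref{exponent} for every $m\ge2$.
\end{remark}

Taking $q=p$ gives statements with no invariance hypothesis.

\begin{corollary}\label{final}
Let $p$ be a prime, let $1\le r<m$, and let $G$ be an abelian group of order $p^{3m}$.
\begin{itemize}
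\item[{\rm(1)}] If $G$ contains a PDS with Denniston parameters of type $(p,m,r)$, then $G$ has more than $\max\{r,m-r\}$ cyclic factors of largest order, and its exponent is at most $p^5$. If moreover $r\in\{1,m-1\}$, then the exponent is at most $p^2$ or $G\cong\Z_{p^3}^m$.
\item[{\rm(2)}] If $p$ is odd and $m=2$, then $G$ contains a PDS with Denniston parameters if and only if $G$ is elementary abelian.
\end{itemize}
\end{corollary}

\begin{proof}
Part (1) is clear for elementary abelian groups. For other groups it follows from Lemma~\ref{multiplier}, Theorem~\ref{exponent} and the inequality $sc\le3m$. In (2), necessity follows from Lemma~\ref{multiplier} and Theorem~\ref{main}, and existence in $\Z_p^6$ is proved in \cite{DHJP,DW,BXZ}.
\end{proof}

\section{Conclusions}

We have shown that PDS with Denniston parameters occur only in abelian groups of exponent at most $p^5$, and that for $m=2$ non-elementary abelian examples exist exactly when $p=2$. In particular, the theorem of Davis and Xiang, which covers every $m\ge2$, does not extend in full to any odd prime.

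The question of Bao, Xiang and Zhao remains open for $m\ge3$. The first groups to examine are $\Z_{p^2}^m\times\Z_p^m$ with $r=1$. There Lemma~\ref{tight} still applies and forces every coset of $pG$ to contain $0$ or $p$ elements of the PDS. However, it no longer applies to the dual, so the last step of Case (iii) is not available. It would also be interesting to know whether the bound $p^5$ can be lowered.

\end{document}
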